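\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mult}{mult}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\w}{{\textstyle\bigwedge}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Syzygies of general projections of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

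\begin{abstract}
Let $V$ be a general space of $r+1$ holomorphic differentials on a general curve of genus $g$. We compute the graded Betti numbers of the canonical ring as a module over $\Sym V$. The analogue of the generic Green conjecture predicts that the resolution is natural. We prove this for $g>3r/2$ when $r$ is not divisible by $4$. For arbitrary $r$ and large $g$, there is exactly one family of exceptions: if $r\geq 4$ is a power of $2$ and $g$ is even, then the resolution has one extra pair of syzygies. We also show that in genus $10$, $14$, $18$ and $30$, the ideal of a general projection from a point has an unexpected linear syzygy.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, with canonical ring $R=\bigoplus_{q\geq0}H^0(K_C^q)$. A base point free subspace $V\subset H^0(K_C)$ of dimension $r+1$ defines a map $C\to\PP^r$, which is a linear projection of the canonical map. It also makes $R$ into a finitely generated module over $S=\Sym V$. The graded Betti numbers of this module are the dimensions of Green's Koszul cohomology groups \cite{G84}
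\[
K_{p,q}(C,V):=\Tor^S_p(R,\CC)_{p+q}.
\]
Apart from two groups of dimension one, they are concentrated in the rows $q=1$ and $q=2$. The Hilbert function of $R$ determines the differences $\dim K_{p,1}-\dim K_{p-1,2}$, but not the individual terms.

\begin{definition}
The resolution of $R$ over $S$ is \emph{natural} if, for every $p$, at least one of the groups $K_{p,1}(C,V)$ and $K_{p-1,2}(C,V)$ vanishes.
\end{definition}

For $V=H^0(K_C)$ and $C$ general, naturality is the generic case of Green's conjecture, proved by Voisin \cite{V02,V05}. At the other extreme, for $r=2$, it says that three general differentials generate $H^0(K_C^2)$ over $H^0(K_C)$. This refinement of Noether's theorem holds on every non-hyperelliptic curve; see \cite[Theorem~1.1]{Gie92}, where the proof is credited to Lazarsfeld.

Much less is known in between. The resolution of a section ring over an incomplete linear system has been studied by Birkenhake \cite{Bir95} and by Kwak and Park \cite{KP05}, and Li \cite{Li24} has studied projections of general canonical curves from a single point. From Voisin's theorem and duality one obtains $K_{p,2}(C,V)=0$ for $p<r-\lfloor g/2\rfloor$. This deteriorates as the codimension of $V$ grows, and says nothing once $g\geq 2r$. Naturality asks for the vanishing for all $p<\lfloor r/2\rfloor$, whatever the genus.

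Our aim is to decide whether the generic Green conjecture survives general projection. For each $r$, we answer this question in all but finitely many genera. The answer is usually yes. The exceptions occur at powers of $2$, which recalls the failure of the Prym--Green conjecture in genus $8$ and $16$ \cite{CEFS13,CFVV17,Tru26}.

\subsection{Results}
Throughout, $r\geq2$ and $m=\lfloor r/2\rfloor$. We begin with a vanishing theorem in which the bound on the genus is linear in $r$.

\begin{theorem}[Theorem~\ref{thm:linear} and Corollary~\ref{cor:natural}]\label{thmA}
Let $C$ be a general curve of genus $g\geq r+1+m$, and let $V\subset H^0(K_C)$ be a general subspace of dimension $r+1$.
\begin{enumerate}
\item If $4\nmid r$, then the resolution of $R$ over $\Sym V$ is natural.
\item If $4\mid r$, then $K_{p,2}(C,V)=0$ for $p\leq m-2$. The resolution is natural if $g-1$ is divisible by the largest power of $2$ that divides $m$.
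\end{enumerate}
In both cases, for $0\leq p<r/2$ we have
\[
\dim K_{p,1}(C,V)=\dim K_{r-1-p,2}(C,V)=(r-2p)\binom rp\left(\frac{g-1}{r}-\frac{r+1}{(p+1)(r+1-p)}\right).
\]
\end{theorem}

When $4\mid r$, this leaves a single unknown, namely $\dim K_{m,1}=\dim K_{m-1,2}$. It cannot always be zero.

\begin{theorem}[Theorem~\ref{thm:parity} and Theorem~\ref{thm:large}]\label{thmB}
Suppose that $4\mid r$.
\begin{enumerate}
\item For every smooth curve $C$ and every base point free $V\subset H^0(K_C)$ of dimension $r+1$, the dimension of $K_{m,1}(C,V)$ is odd if and only if $r$ is a power of $2$ and $g$ is even.
\item There is a number $g_0(r)$ such that, for $g\geq g_0(r)$ and $(C,V)$ general,
\[
\dim K_{m,1}(C,V)=\dim K_{m-1,2}(C,V)=
\begin{cases}1&\text{if $r$ is a power of $2$ and $g$ is even,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

Together, the two theorems give the whole Betti table for every $r$ and all large $g$. We do not compute $g_0(r)$, except for $r=4$ (Example~\ref{ex:P4}), and we do not determine the Betti table in the range $r+1<g<r+1+m$.

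The proofs start from Voisin's theorem in genus $r+1$ and raise the genus by attaching a second curve, which carries an auxiliary vector bundle. For Theorem~\ref{thmA}, rational and elliptic curves suffice. Degenerations of this kind were used by Farkas and Larson \cite{FL} to control exterior powers of kernel bundles, in their work on the Minimal Resolution Conjecture. In our setting the line bundle has to remain canonical, so no general twist is available. This is the source of the parity obstruction, which we derive from a theorem of Mumford \cite{Mum71}. A similar obstruction for torsion bundles was found in \cite{CEFS13}. To show that parity is the only obstruction in large genus, we remove the superfluous sections two at a time by adding elliptic tails.

Our last result concerns the homogeneous ideal of a projection from one point. In genus $2k$, the Hilbert function predicts that this ideal has no linear syzygies in homological degree $k-2$.

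\begin{theorem}[Theorem~\ref{thm:point}]\label{thmC}
Let $g=2k\in\{10,14,18,30\}$. The homogeneous coordinate ring of the projection of a general canonical curve of genus $g$ from a general point has $K_{k-2,1}\neq0$.
\end{theorem}

Here we rely on the symmetry of the Prym--Green divisor, proved by Truong \cite{Tru26}, and on the validity of the Prym--Green conjecture in these four genera \cite{CEFS13,PW26}.

\subsection{Organization and conventions}
Section~\ref{sec:ring} expresses the Betti numbers in terms of vector bundles. Section~\ref{sec:attach} sets up the degeneration, and Section~\ref{sec:linear} applies it to prove Theorem~\ref{thmA}. The two parts of Theorem~\ref{thmB} occupy Sections~\ref{sec:parity} and~\ref{sec:large}. Section~\ref{sec:point} is about projections from a point.

We work over $\CC$. A \emph{smoothing} of a nodal curve $X$ is a flat projective family $\pi\colon\mathcal X\to T$ over a smooth pointed curve $(T,0)$, with $\mathcal X$ smooth, $\mathcal X_0=X$, and all other fibers smooth. We freely replace $T$ by an \'etale neighborhood of $0$. Every nodal curve has a smoothing, and every vector bundle on $X$ then extends to $\mathcal X$.

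\section{The canonical ring over an incomplete linear system}\label{sec:ring}

Let $C$ be a smooth curve of genus $g$, write $K=K_C$, and let $V\subset H^0(K)$ be base point free of dimension $r+1$. Define a bundle $Q$ of rank $r$ and determinant $K$ by
\[
0\to K^{-1}\to V^*\otimes\OO_C\to Q\to0,
\]
and let $M=Q^*$.

For $0\leq j\leq r$, the map $\w^jV^*\to H^0(\w^jQ)$ is injective. Indeed, an element of its kernel is divisible in $\w^\bullet V^*$ by the evaluation functional at every point of $C$, and these functionals span $V^*$. Set
\[
e_j(C,V)=h^0(\w^jQ)-\binom{r+1}{j}\geq0.
\]
The next lemma is standard. For the complete canonical system, it is the reformulation of Green's conjecture used by Paranjape and Ramanan \cite{PR88}.

\begin{lemma}\label{lem:koszul}
For $0\leq p\leq r-1$, we have
\[
\dim K_{p,1}(C,V)=e_{r-p}(C,V)\quad\text{and}\quad\dim K_{p,2}(C,V)=e_{p+1}(C,V).
\]
The only other non-zero Koszul groups are $K_{0,0}$ and $K_{r-1,3}$, which have dimension one.
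\end{lemma}

\begin{proof}
The sequences
\[
0\to\w^{p+1}M\otimes K^{q-1}\to\w^{p+1}V\otimes K^{q-1}\to\w^pM\otimes K^q\to0
\]
give
\begin{align*}
K_{p,q}(C,V)&=\coker\big(\w^{p+1}V\otimes H^0(K^{q-1})\to H^0(\w^pM\otimes K^q)\big)\\
&=\ker\big(H^1(\w^{p+1}M\otimes K^{q-1})\to\w^{p+1}V\otimes H^1(K^{q-1})\big).
\end{align*}
For $q=1$, use the first line and the isomorphism $\w^pM\otimes K\cong\w^{r-p}Q$. For $q=2$, the second line is Serre dual to the cokernel of $\w^{p+1}V^*\to H^0(\w^{p+1}Q)$.

For $i>0$ we have $H^0(\w^iM)=0$, since $\w^iV\to\w^{i-1}V\otimes H^0(K)$ is injective. This settles $q=0$. For $q\geq3$, the second line is dual to $H^0(\w^{r-1-p}M\otimes K^{3-q})$, which vanishes unless $(p,q)=(r-1,3)$.
\end{proof}

\begin{corollary}\label{cor:natural}
Write $e_j=e_j(C,V)$.
\begin{enumerate}
\item For $0\leq p\leq r$, we have
\[
e_{r-p}-e_p=(r-2p)\binom rp\left(\frac{g-1}{r}-\frac{r+1}{(p+1)(r+1-p)}\right).
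\]
\item If $1\leq j\leq r-1$ and $e_j=0$, then $e_{j-1}=0$.
\item The resolution of $R$ over $\Sym V$ is natural if and only if $e_m=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bundles $\w^pQ$ and $\w^{r-p}Q$ are Serre dual. By Riemann--Roch,
\[
h^0(\w^{r-p}Q)-h^0(\w^pQ)=\binom rp\frac{(g-1)(r-2p)}{r}.
\]
Subtracting $\binom{r+1}{p+1}-\binom{r+1}{p}$ gives (1).

For (2), put $p=r-j\geq1$. Then $K_{p,0}=K_{p,1}=0$, so the $p$-th term of the minimal resolution is generated in degrees at least $p+2$. By minimality, $K_{p+1,1}=0$.

Naturality means that $e_pe_{r-p}=0$ for all $p$. Since $g\geq r+1$, part (1) gives $e_{r-p}\geq e_p$ for $p\leq m$. So naturality is equivalent to $e_0=\dots=e_m=0$, and (3) follows from (2).
\end{proof}

For $g\geq r+1$, the pairs $(C,V)$ form an irreducible family, on which $e_j$ is upper semicontinuous. We keep $r$ fixed and denote the generic value by $e_j(g)$. Voisin's theorem \cite{V02,V05} states that a general curve of genus $g$ has $K_{p,2}(C,H^0(K))=0$ for $p<\lfloor(g-1)/2\rfloor$. In our notation,
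\begin{equation}\label{eq:voisin}
e_j(r+1)=0\quad\text{for }j\leq m.
\end{equation}

\section{Raising the genus by attaching a curve}\label{sec:attach}

We now compare the numbers $e_j(g)$ for different values of $g$.

\begin{definition}
An \emph{attachment} is a triple $(Y,\Gamma,F)$, where
\begin{enumerate}
\item $Y$ is a smooth connected projective curve,
\item $\Gamma$ is a non-empty reduced divisor on $Y$, and
\item $F$ is a globally generated bundle of rank $r$ on $Y$ with $\det F\cong K_Y(2\Gamma)$.
\end{enumerate}
Its \emph{weight} is $\ell=\frac12\deg F=g(Y)+\deg\Gamma-1$.
\end{definition}

\begin{proposition}\label{prop:attach}
Let $(Y,\Gamma,F)$ be an attachment of weight $\ell$, and let $g\geq\max\{r+1,\deg\Gamma\}$. Then
\[
e_j(g+\ell)\leq e_j(g)+h^0\big(Y,(\w^jF)(-\Gamma)\big)\quad\text{for }0\leq j\leq r.
\]
\end{proposition}

\begin{proof}
Let $C$ be a general curve of genus $g$. Glue $Y$ to $C$ by identifying $\Gamma$ with a set of general points of $C$. The resulting nodal curve $X$ has arithmetic genus $g+\ell$. Choose a smoothing $\pi\colon\mathcal X\to T$ and put $\mathcal L=\omega_{\mathcal X/T}(C)$. This line bundle is canonical on the smooth fibers, and
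\[
\mathcal L|_C=K_C,\qquad\mathcal L|_Y=K_Y(2\Gamma).
\]
Since $H^1(K_Y(\Gamma))=0$, we have an exact sequence
\[
0\to H^0(K_Y(\Gamma))\to H^0(X,\mathcal L)\to H^0(K_C)\to0.
\]
Thus $h^0(X,\mathcal L)=g+\ell$, which is also the value on the smooth fibers. By Grauert's theorem, every section of $\mathcal L|_X$ extends to $\mathcal X$. The restriction $H^0(X,\mathcal L)\to H^0(Y,\mathcal L)$ is surjective as well, because at most $g$ general points of $C$ impose independent conditions on $H^0(K_C)$.

Let $\sigma$ be an $(r+1)$-tuple of sections of a line bundle $L$, with no common zero. Write $Q_\sigma$ for the cokernel of $\sigma\colon L^{-1}\to\OO^{\oplus(r+1)}$. Consider the following two open conditions.
\begin{enumerate}
\item[(a)] The tuple $\sigma\in H^0(K_C)^{\oplus(r+1)}$ is linearly independent, has no common zero, and satisfies $h^0(\w^jQ_\sigma)\leq\binom{r+1}j+e_j(g)$.
\item[(b)] The tuple $\sigma\in H^0(K_Y(2\Gamma))^{\oplus(r+1)}$ has no common zero, and satisfies $h^0((\w^jQ_\sigma)(-\Gamma))\leq h^0((\w^jF)(-\Gamma))$.
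\end{enumerate}
Condition (a) is non-empty by the definition of $e_j(g)$. A globally generated bundle of rank $r$ on a curve is generated by $r+1$ general sections. The kernel of the resulting surjection $\OO_Y^{\oplus(r+1)}\to F$ is $(\det F)^{-1}$. So $F$ is of the form $Q_\sigma$, and (b) is non-empty too.

Both restriction maps are surjective, so a general tuple in $H^0(X,\mathcal L)^{\oplus(r+1)}$ satisfies (a) on $C$ and (b) on $Y$. Extend it to $\mathcal X$, and let $\mathcal Q$ be the associated bundle. The sequence
\[
0\to(\w^j\mathcal Q|_Y)(-\Gamma)\to\w^j\mathcal Q|_X\to\w^j\mathcal Q|_C\to0
\]
gives
\[
h^0(X,\w^j\mathcal Q)\leq\binom{r+1}j+e_j(g)+h^0((\w^jF)(-\Gamma)).
\]
On a nearby fiber, the tuple spans a base point free space of differentials of dimension $r+1$. The result follows by semicontinuity.
\end{proof}

\section{Green's conjecture for a general projection}\label{sec:linear}

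In this section we produce attachments of genus $0$ and $1$ for which the error term in Proposition~\ref{prop:attach} vanishes.

\begin{lemma}\label{lem:rational}
There is an attachment of weight $m$, with $\deg\Gamma=m+1$, such that $H^0((\w^jF)(-\Gamma))=0$ for all $j\leq m$.
\end{lemma}

\begin{proof}
Take $m+1$ points on $Y=\PP^1$, and let $F=\OO(1)^{\oplus2m}\oplus\OO^{\oplus(r-2m)}$. Every summand of $\w^jF$ has degree at most $j<m+1$.
\end{proof}

We use the following facts about bundles on an elliptic curve \cite{Ati57}.
\begin{itemize}
\item Semistable bundles exist with any given rank and determinant.
\item Tensor products and exterior powers of semistable bundles are semistable.
\item A semistable bundle of slope greater than $1$ is globally generated.
\item A semistable bundle $B$ of degree $0$ is an iterated extension of line bundles of degree $0$. In particular, $H^0(B\otimes\alpha)=0$ for all but finitely many $\alpha\in\Pic^0$.
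\end{itemize}

\begin{lemma}\label{lem:elliptic}
Let $\ell\geq m+1$. Suppose that either
\begin{enumerate}
\item $j<r/2$, or
\item $r=2m$, $j=m$, and $m/\gcd(\ell,m)$ is odd.
\end{enumerate}
Then there is an attachment of weight $\ell$, with $\deg\Gamma=\ell$, such that $H^0((\w^jF)(-\Gamma))=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of $\ell$ points on an elliptic curve $Y$. A semistable bundle $F$ of rank $r$ and determinant $\OO_Y(2\Gamma)$ has slope $2\ell/r>1$, so it defines an attachment. The bundle $(\w^jF)(-\Gamma)$ is semistable of slope $\ell(2j/r-1)$. In case (1) this is negative, and we are done.

In case (2), let $d=\gcd(\ell,m)$. Choose semistable bundles $G_1,\dots,G_{2d}$ of rank $m/d$ and degree $\ell/d$ with $\bigotimes_i\det G_i=\OO_Y(2\Gamma)$. Let
\[
A=\big\{(\alpha_i)\in\Pic^0(Y)^{2d}:\alpha_1\otimes\dots\otimes\alpha_{2d}=\OO_Y\big\}\cong\Pic^0(Y)^{2d-1}.
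\]
For $\alpha\in A$, the bundle $F=\bigoplus_iG_i\otimes\alpha_i$ is semistable with determinant $\OO_Y(2\Gamma)$. We have
\[
(\w^mF)(-\Gamma)=\bigoplus_{a_1+\dots+a_{2d}=m}B_a\otimes\alpha_1^{a_1}\otimes\dots\otimes\alpha_{2d}^{a_{2d}},
\qquad B_a=\OO_Y(-\Gamma)\otimes\bigotimes_i\w^{a_i}G_i.
\]
Each non-zero $B_a$ is semistable of degree $0$. The homomorphism $A\to\Pic^0(Y)$ given by $\alpha\mapsto\bigotimes_i\alpha_i^{a_i}$ is surjective unless all the $a_i$ are equal. They cannot all be equal, since $m/d$ is odd and therefore $2d\nmid m$. Hence, for general $\alpha$, no summand has a non-zero section.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $g\geq r+1+m$. Then $e_j(g)=0$ for all $j<r/2$. If $r=2m$ and $g-1$ is divisible by the largest power of $2$ that divides $m$, then also $e_m(g)=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:voisin}, Lemma~\ref{lem:rational} and Proposition~\ref{prop:attach}, we have
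\begin{equation}\label{eq:progression}
e_j(r+1+bm)=0\quad\text{for all }b\geq0\text{ and }j\leq m.
\end{equation}
Any other $g\geq r+1+m$ can be written as $g=r+1+bm+\ell$, with $b\geq0$ and $m<\ell<2m$. If $r=2m$, then $\ell\equiv g-1\pmod m$, so the divisibility hypothesis says that $m/\gcd(\ell,m)$ is odd. Apply Proposition~\ref{prop:attach} to the attachment of Lemma~\ref{lem:elliptic}, which has $\deg\Gamma=\ell<r+1$.
\end{proof}

If $r$ is odd, then $m<r/2$. If $r\equiv2\pmod4$, then the divisibility hypothesis is empty. So Theorem~\ref{thmA} follows from Theorem~\ref{thm:linear}, Lemma~\ref{lem:koszul} and Corollary~\ref{cor:natural}.

\section{The parity of the middle Betti number}\label{sec:parity}

In this section and the next, $r=2m$ with $m$ even. The wedge product is then a non-degenerate symmetric pairing on $\w^mQ$ with values in $K$. Mumford's theorem \cite{Mum71} states that $h^0$ is constant modulo $2$ in a connected family of vector bundles on a smooth curve equipped with non-degenerate $K$-valued quadratic forms.

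\begin{theorem}\label{thm:parity}
For every pair $(C,V)$, the number $e_m(C,V)$ is odd if and only if $m$ is a power of $2$ and $g$ is even.
\end{theorem}

\begin{proof}
Since $Q$ is globally generated, $r-1$ general sections give an exact sequence
\[
0\to\OO_C^{\oplus(r-1)}\to Q\to K\to0.
\]
Scaling the extension class gives a family of bundles of determinant $K$ over $\mathbb A^1$, joining $Q$ to $Q_0=\OO_C^{\oplus(r-1)}\oplus K$. The bundle $\w^mQ_0$ is the sum of $\binom{2m-1}m$ copies of $\OO_C\oplus K$. Mumford's theorem therefore gives
\[
e_m(C,V)\equiv(g+1)\binom{2m-1}m+\binom{2m+1}m\pmod2.
\]
By Kummer's theorem, $\binom{a+b}a$ is odd exactly when the binary expansions of $a$ and $b$ have no digit $1$ in a common position. Since $m$ is even and positive, $\binom{2m+1}m$ is even. The coefficient $\binom{2m-1}m$ is odd exactly when $m$ is a power of $2$.
\end{proof}

\section{The middle Betti number in large genus}\label{sec:large}

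It remains to construct attachments with $h^0((\w^mF)(-\Gamma))\leq1$, with weight in any given residue class modulo $m$. We set global generation aside for the moment, since a twist will restore it.

Consider a triple $(Y,F,N)$, where $Y$ is a smooth curve, $F$ is a bundle of rank $2m$, and $N$ is a line bundle with $\det F\cong K_Y\otimes N^2$. The bundle $B=\w^mF\otimes N^{-1}$ has a perfect pairing $B\otimes B\to K_Y$. Call the triple \emph{admissible} if the evaluation map $H^0(B)\to B|_x$ is injective for some $x\in Y$, and hence for general $x$. Call $h^0(B)$ its \emph{defect}.

The proof of the following proposition uses the twisting argument of limit linear series \cite{EH86}. The strategy of lowering a self-dual invariant two units at a time is familiar from the work of Mazur and Rubin on Selmer ranks \cite{MR10}.

\begin{proposition}\label{prop:lower}
Let $(Y,F,N)$ be admissible of defect $c\geq2$. Then there is an admissible triple $(Y',F',N')$ of defect at most $c-2$, with $g(Y')=g(Y)+1$ and $\deg F'=\deg F$.
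\end{proposition}

\begin{proof}
Choose $x\in Y$ at which $H^0(B)\to B|_x$ is injective, and trivialize $N|_x$. An $m$-dimensional subspace $A\subset F|_x$ defines, up to a scalar, a functional
\[
\lambda_A(s)=s(x)\wedge\det A
\]
on $H^0(B)$. These functionals span $H^0(B)^*$, because decomposable vectors span $\w^mF|_x$. Since $c\geq2$, two general subspaces $A_0$ and $A_1$ give independent functionals $\lambda_0$ and $\lambda_1$. Being general, they also satisfy $F|_x=A_0\oplus A_1$.

\smallskip
\emph{The degeneration.} Attach an elliptic curve $E$ to $Y$ at $x$, and call the resulting curve $X$. Put $I_0=\{1,\dots,m\}$ and $I_1=\{m+1,\dots,2m\}$. For $\alpha_1,\dots,\alpha_{2m}\in\Pic^0(E)$, write $\alpha_I=\bigotimes_{i\in I}\alpha_i$. Choose the $\alpha_i$ to be general subject to $\alpha_{I_0}=\alpha_{I_1}=\OO_E$. Then $\alpha_I$ is non-trivial for every other set $I$ of size $m$. Let
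\[
F_E=\bigoplus_i\alpha_i\quad\text{and}\quad B_E=\w^mF_E=\bigoplus_{|I|=m}\alpha_I.
\]
Glue $F$ to $F_E$ at $x$ in such a way that $A_0$ and $A_1$ are identified with the sums of the lines indexed by $I_0$ and $I_1$.

Choose a smoothing $\pi\colon\mathcal X\to T$, and extend the glued bundle to a bundle $\mathcal F$ on $\mathcal X$. Let $\mathcal N$ be a line bundle on $\mathcal X$ that restricts to $N$ on $Y$ and to $\OO_E(-x)$ on $E$. The line bundle $\mathcal D=\omega_{\mathcal X/T}\otimes\mathcal N^2(Y)$ restricts to $K_Y\otimes N^2$ on $Y$ and to $\OO_E$ on $E$. As $X$ is of compact type, $\mathcal D\otimes(\det\mathcal F)^{-1}$ is trivial on $X$. Multiplication by $2m$ is \'etale on the relative Jacobian, so this line bundle has a $2m$-th root that is trivial on $X$. Twisting $\mathcal F$ by the root, we may assume that $\det\mathcal F=\mathcal D$.

Let $(Y',F',N')$ be the restriction of $(\mathcal X,\mathcal F,\mathcal N)$ to a general fiber. It has the required genus, degree and determinant. To find its defect, set
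\[
\mathcal B=\w^m\mathcal F\otimes\mathcal N^{-1},\qquad\text{so that}\qquad\mathcal B|_Y=B,\quad\mathcal B|_E=B_E(x).
\]
The sheaf $\pi_*\mathcal B$ is locally free. Its fiber at $0$ is a subspace $W\subset H^0(X,\mathcal B)$, whose dimension is the defect of $(Y',F',N')$.

\smallskip
\emph{The restriction of $W$ to $Y$ lies in $\ker\lambda_0\cap\ker\lambda_1$.} Every section of the line bundle $\OO_E(x)$ vanishes at $x$. So the value at $x$ of any section of $B_E(x)$ has zero components in the summands indexed by $I_0$ and $I_1$. By our choice of gluing, the matching section of $B$ is annihilated by $\lambda_0$ and $\lambda_1$.

\smallskip
\emph{The restriction $W\to H^0(Y,B)$ is injective.} Suppose not. Then there is a section $\sigma$ of $\mathcal B$ that vanishes identically on $Y$ but not on $E$. Regard it as a section of $\mathcal B(-Y)$. This bundle restricts to $B(x)$ on $Y$ and to $B_E$ on $E$. We obtain sections $u\in H^0(B(x))$ and $0\neq v\in H^0(B_E)$ that agree at $x$.

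The section $v$ lies in the two trivial summands of $B_E$. Hence
\[
u(x)=v(x)=a_0\det A_0+a_1\det A_1,\qquad(a_0,a_1)\neq(0,0).
\]
For every $s\in H^0(B)$, the product $s\wedge u$ is a section of $K_Y(x)$, so its residue at $x$ is zero. This says that $a_0\lambda_0+a_1\lambda_1=0$, which is a contradiction.

\smallskip
It follows that $\dim W\leq c-2$. Moreover, $W$ injects into the fiber of $\mathcal B$ at a general point of $Y$, since $H^0(B)$ does. Evaluating along a local section of $\pi$ through that point shows that $(Y',F',N')$ is admissible.
\end{proof}

\begin{corollary}\label{cor:attachments}
Every residue class modulo $m$ contains the weight of an attachment with $h^0((\w^mF)(-\Gamma))\leq1$.
\end{corollary}

\begin{proof}
Fix an integer $\ell_0$. On an elliptic curve, choose a line bundle $N$ of degree $\ell_0$ and a semistable bundle $F$ of rank $2m$ with determinant $N^2$. Then $B$ is semistable of degree $0$, so its non-zero sections vanish nowhere. The triple is therefore admissible. Repeated use of Proposition~\ref{prop:lower} produces a triple $(Y,F,N)$ of defect at most $1$ with $\deg F=2\ell_0$.

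For a line bundle $H$ on $Y$, replacing $(F,N)$ by $(F\otimes H,N\otimes H^m)$ leaves $B$ unchanged. If $\deg H$ is large, then $F\otimes H$ is globally generated and $|N\otimes H^m|$ contains a non-empty reduced divisor $\Gamma$. The attachment $(Y,\Gamma,F\otimes H)$ has weight $\ell_0+m\deg H$.
\end{proof}

\begin{theorem}\label{thm:large}
For all sufficiently large $g$, we have $e_m(g)=1$ if $m$ is a power of $2$ and $g$ is even, and $e_m(g)=0$ otherwise.
\end{theorem}

\begin{proof}
Fix one attachment from Corollary~\ref{cor:attachments} for each residue class modulo $m$. Given $g$, take the one whose weight satisfies $\ell\equiv g-r-1\pmod m$. If $g$ is large, then $g-\ell\geq\max\{r+1,\deg\Gamma\}$. By \eqref{eq:progression} we have $e_m(g-\ell)=0$, and so Proposition~\ref{prop:attach} gives $e_m(g)\leq1$. Theorem~\ref{thm:parity} decides between the values $0$ and $1$.
\end{proof}

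By Lemma~\ref{lem:koszul}, this completes the proof of Theorem~\ref{thmB}. In the first exceptional dimension we can be explicit.

\begin{example}[Projections to $\PP^4$]\label{ex:P4}
Let $r=4$. We claim that for every $g\geq7$, the Betti table of a general pair $(C,V)$ is
\[
\begin{array}{c|cccc}
&0&1&2&3\\\hline
0&1&\cdot&\cdot&\cdot\\
1&g-5&2g-7&\varepsilon&\cdot\\
2&\cdot&\varepsilon&2g-7&g-5\\
3&\cdot&\cdot&\cdot&1
\end{array}
\]
where $\varepsilon=0$ for odd $g$ and $\varepsilon=1$ for even $g$. By Theorems~\ref{thm:linear} and~\ref{thm:parity}, we only need to show that $e_2(g)\leq1$ for even $g\geq8$.

Take three points $\Gamma$ on an elliptic curve. Let $F=G_1\oplus G_2$, where the $G_i$ are general stable bundles of rank $2$ and degree $3$ with $\det F=\OO(2\Gamma)$. The line bundles $(\det G_i)(-\Gamma)$ have no non-zero sections. By \cite{Ati57}, we have $G_2\cong G_1^*\otimes H$ for a line bundle $H$, and $G_1\otimes G_1^*$ is the sum of the four $2$-torsion line bundles. Taking determinants gives $H^2=\OO(2\Gamma)$. So $(G_1\otimes G_2)(-\Gamma)$ is the same sum, and $h^0((\w^2F)(-\Gamma))=1$. Proposition~\ref{prop:attach} and \eqref{eq:progression} now give $e_2(g)\leq e_2(g-3)+1=1$.
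\end{example}

\begin{question}
Is the resolution of a general pair $(C,V)$ natural for every $g\geq r+1$, apart from the cases ruled out by Theorem~\ref{thm:parity}?
\end{question}

\section{The ideal of a projection from a point}\label{sec:point}

Let $g=2k\geq6$, and let $V\subset H^0(K)$ be a base point free hyperplane. Consider the subring
\[
R_V=\CC\oplus V\oplus\bigoplus_{q\geq2}H^0(K^q)\subset R.
\]
It has the same groups $K_{p,1}$ as the homogeneous coordinate ring of the image of $C$ in $\PP^{g-2}$, since these groups depend only on the quadrics containing the image. We compare $R_V$ with the section rings of the paracanonical bundles $K\otimes\eta$, as $\eta$ tends to the origin of $J=\Pic^0(C)$.

Fix a Poincar\'e bundle, and let $J^\circ=J\smallsetminus(C-C)$. Its complement has codimension at least two. On $J^\circ$, the spaces $H^0((K\otimes\eta)^q)$ form vector bundles $\mathcal R_q$. Put $n=g-1$ and $\mathcal V=\mathcal R_1$. Then $\mathcal R_0$ has rank $1$, and $\mathcal R_q$ has rank $(2q-1)n$ for $q\geq1$. For $q\neq1$, the bundle $\mathcal R_q$ is defined on all of $J$. Consider the Koszul complex
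\begin{equation}\label{eq:strand}
0\to\w^{k-1}\mathcal V\to\w^{k-2}\mathcal V\otimes\mathcal V\to\w^{k-3}\mathcal V\otimes\mathcal R_2\to\dots\to\mathcal R_{k-1}\to0.
\end{equation}
We use the following known results.
\begin{enumerate}
\item Locally on $J^\circ$, the complex \eqref{eq:strand} is quasi-isomorphic to a square matrix, whose kernel and cokernel at $\eta$ are the groups $K_{k-2,1}$ and $K_{k-3,2}$ of $K\otimes\eta$. The ideal generated by its determinant is invariant under $\eta\mapsto\eta^{-1}$ \cite[Lemma~2.1 and Corollary~2.4]{Tru26}.
\item If $C$ is general and $g\in\{10,14,18,30\}$, then this determinant is non-zero at every point of order two. This is \cite[Proposition~4.4]{CEFS13} and \cite[Theorem~1.1]{PW26}, together with the irreducibility of the moduli space of Prym curves.
\end{enumerate}

\begin{theorem}\label{thm:point}
Let $g=2k\in\{10,14,18,30\}$, and let $C$ and $V$ be general. Then
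\[
\dim K_{k-2,1}(R_V)=\dim K_{k-3,2}(R_V)>0.
\]
\end{theorem}

\begin{proof}
The terms of the degree $k-1$ Koszul complex of $R_V$ have the same dimensions as those of \eqref{eq:strand}. Its Euler characteristic is therefore zero. It is exact at $q=0$. For $q\geq3$ its cohomology agrees with that of $R$, which vanishes in this degree by Lemma~\ref{lem:koszul}. So the two dimensions in the statement are equal. Suppose that they are zero, so that the complex is exact.

By (1) and (2), the determinant defines a symmetric effective divisor $D$ on $J$ that contains no point of order two. We show that $\mult_0D$ is both even and odd.

\smallskip
\emph{The multiplicity is even.} For a symmetric divisor, the function $\phi(x)=(-1)^{\mult_xD-\mult_0D}$ is a quadratic form on $J[2]$; see \cite[\S4.7]{BL04}. That is, $\beta(x,y)=\phi(x+y)\phi(x)\phi(y)$ is bimultiplicative. If $\mult_0D$ were odd, then $\phi(x)=-1$ for every $x\neq0$. For three independent points $x,y,z$ we would get $\beta(x,y)=\beta(x,z)=\beta(x,y+z)=-1$, which is impossible.

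\smallskip
\emph{The multiplicity is odd.} On a small analytic neighborhood $U$ of the origin, the cohomology of $K\otimes\eta$ is computed by a complex
\[
\OO_U^{\oplus g}\xrightarrow{\ z=(z_1,\dots,z_g)\ }\OO_U.
\]
The derivative of $z$ at the origin is the perfect pairing $H^1(\OO_C)\otimes H^0(K)\to H^1(K)$, so the $z_i$ are coordinates on $U$. On $U\cap J^\circ$ we have $\mathcal V=\ker z$. The line bundle $\det\mathcal V$ is trivialized there by the contraction $\iota_z\Omega$, where $\Omega$ is the standard generator of $\w^g\OO_U^{\oplus g}$. Trivialize $\mathcal R_q$ on $U$ for $q\neq1$. The determinant of the complex \eqref{eq:strand}, in the sense of \cite{KM76}, then becomes a function $f$ on $U\cap J^\circ$ with divisor $D$. By Hartogs' theorem, it extends to an equation of $D$ on $U$.

Restrict to a general line $z=tv$. For $t\neq0$, the bundle $\mathcal V$ is the constant subbundle $\ker v$. So \eqref{eq:strand} extends across $t=0$. Its fiber there is the Koszul complex of $R_V$ for the general hyperplane $V=\ker v$, which we have assumed to be exact. With respect to the trivialization $\iota_v\Omega$ of $\det\mathcal V$, the determinant is therefore a unit at $t=0$.

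Since $\iota_z\Omega=t\,\iota_v\Omega$, it follows that $\mult_0D=\pm a$, where $a$ is the exponent of $\det\mathcal V$ in the alternating product of the determinants of the terms of \eqref{eq:strand}. Explicitly,
\[
a=\sum_{q\geq0}(-1)^q\binom{n-1}{k-2-q}\operatorname{rank}\mathcal R_q-\binom n{k-2}.
\]
All the ranks are odd. Hence
\[
a\equiv\binom{n-2}{k-2}+\binom n{k-2}\equiv\binom{n-2}{k-4}\pmod2.
\]
For $g=10,14,18,30$, the last coefficient is $\binom71$, $\binom{11}3$, $\binom{15}5$, $\binom{27}{11}$, respectively. Each of these is odd. This is the desired contradiction.
\end{proof}

\end{document}
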